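\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\it #1---}}
{\hfill $\square$\end{trivlist}}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\id}{{\rm id}}
\newcommand{\h}{{\rm h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{{\cal G}}

\title{A short proof of the rank bound for commuting automorphisms
of a compact K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony proved that a commutative group of positive entropy acting on a
compact K\"ahler manifold $V$ is free of rank at most $\dim V-1$. We obtain this
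theorem by maximizing a weighted intersection number over the orbit of one
K\"ahler class. Besides the Gromov--Yomdin formula, the proof needs only the
classical Hodge--Riemann theorem. It uses neither the mixed version of that
theorem nor invariant classes on the boundary of the K\"ahler cone.
\end{abstract}

\section{Introduction}

Let $V$ be a connected compact K\"ahler manifold of dimension $k\geq 1$. The
topological entropy of a holomorphic automorphism of $V$ measures how fast its
orbits separate. By the work of Gromov \cite{GromovEntropy} and Yomdin
\cite{Yomdin}, it can be read on the cohomology of $V$, so Hodge theory limits
the number of independent automorphisms of positive entropy that can commute.

A subgroup of $\Aut(V)$ is said to have {\it positive entropy} when the identity
is its only element of zero entropy. The purpose of this note is to give a
simpler proof of the main theorem of Dinh and Sibony \cite{DS}.

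\medskip\noindent
{\bf Main Theorem.} {\it Every commutative subgroup $\G$ of $\Aut(V)$ of
positive entropy is free abelian, of rank $r\leq k-1$.}
\medskip

The proof compares an automorphism $f$ with a K\"ahler class $c$ through the
ratio $(f^*c\cdot c^{k-1})/c^k$. A bound on this ratio, for any one class $c$,
gives a bound on the entropy of $f$ (Corollary \ref{cor:entropy}). If
$\G\simeq\Z^r$, we choose $k$ points of $\Z^r$ which maximize a weighted
intersection number, and build $c$ from them. When $r\geq k$, these $k$ points
lie in a closed half-space bounded by a hyperplane through the origin. We can
then translate them all by a long vector with only a bounded loss in their
weights (Proposition \ref{prop:max}). This produces infinitely many elements of
bounded entropy, which the integrality of the action on cohomology forbids.

The proof in \cite{DS} constructs common eigenvectors in the closure of the
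K\"ahler cone by a Perron--Frobenius argument, and shows by induction that their
products do not vanish. This requires Gromov's mixed Hodge--Riemann theorem
\cite{GromovConvex}, its extension to boundary classes, and a study of the
degenerate case. Zhang \cite{Zhang} extended the method to solvable groups, and
the most streamlined treatment of the degenerate case that we know is in Dinh's
survey \cite[Section 2]{Dinh}. Both rely on the same tools. None of these steps
occurs below. The only step we keep from \cite{DS} is the elementary
discreteness argument, which is proved in Proposition \ref{prop:lattice}.

Corollary \ref{cor:bezout} is a weak form of the B\'ezout-type inequalities of
Soprunov--Zvavitch \cite{SZ} and Xiao \cite{Xiao}; we derive it directly from
the Khovanskii--Teissier concavity of the volume. Controlling the degrees of
iterates by inequalities of this kind is a known technique, see Dang
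\cite{Dang}. Intersection numbers along the orbit of a single map are studied,
for other purposes, in \cite{GromovEntropy,HuJiang}. Our choice of a maximizing
$k$-tuple imitates Auerbach's choice of a basis of maximal determinant. To our
knowledge, its use in Proposition \ref{prop:max} is new.

\section{Action on cohomology}

For classes $c_1,\ldots,c_k$ in $H^{1,1}(V,\R)$, we write $c_1\cdots c_k$ for
the number $\int_V c_1\wedge\ldots\wedge c_k$. It is positive when the $c_i$ are
K\"ahler classes, and it does not change when all the $c_i$ are pulled back by
the same automorphism. The K\"ahler classes form an open convex cone which is
invariant under $\Aut(V)$.

Let $f\in\Aut(V)$. Denote by $\h(f)$ its topological entropy and by $\rho(f)$
the spectral radius of $f^*$ on the total cohomology $H^*(V,\C)$. For
$0\leq p\leq k$ and a K\"ahler class $c$, put
$$d_p(f):=\limsup_{n\to\infty}\Big(\big((f^n)^*c\big)^p\cdot c^{k-p}\Big)^{1/n}.$$
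This dynamical degree does not depend on $c$, because any K\"ahler form is
bounded above by a multiple of any other. Clearly $d_p(f)\leq\rho(f)$. Gromov
\cite{GromovEntropy} proved that $\h(f)\leq\max_p\log d_p(f)$, and Yomdin
\cite{Yomdin} that $\log\rho(f)\leq \h(f)$. Together these give the following
standard statement.

\begin{theorem}[Gromov--Yomdin]\label{thm:GY}
For every $f\in\Aut(V)$,
$$\h(f)=\max_{0\leq p\leq k}\log d_p(f)=\log\rho(f).$$
\end{theorem}

When $k=1$, all entropies vanish since $d_0=d_1=1$, and the Main Theorem is
trivial. From now on we assume $k\geq2$. Put $b:=\dim H^*(V,\C)$.

\begin{proposition}\label{prop:lattice}
Let $\G$ be a commutative subgroup of $\Aut(V)$. There is a homomorphism
$L:\G\to\R^b$, whose kernel is the set of elements of zero entropy, such that
$\{L(g):\ \h(g)\leq T\}$ is finite for every real $T$. Moreover,
$L(\G)\simeq\Z^r$ for some integer $r\geq 0$.
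\end{proposition}

\begin{proof}
The operators $g^*$ commute, so they are all triangular in a suitable basis of
$H^*(V,\C)$. Their diagonal entries define homomorphisms
$\lambda_1,\ldots,\lambda_b:\G\to\C^*$. Put
$L:=(\log|\lambda_1|,\ldots,\log|\lambda_b|)$. By Theorem \ref{thm:GY}, $\h(g)$
is the largest coordinate of $L(g)$.

Since $g^*$ is an automorphism of the lattice $H^*(V,\Z)/{\rm torsion}$, its
characteristic polynomial has integer coefficients and constant term $\pm1$. The
coordinates of $L(g)$ therefore have sum zero, so $\h(g)=0$ if and only if
$L(g)=0$. If $\h(g)\leq T$, the roots of this monic polynomial have modulus at
most $e^T$. This leaves finitely many possibilities for the polynomial, hence
for $L(g)$. In particular, bounded subsets of $L(\G)$ are finite. Thus $L(\G)$
is a discrete subgroup of $\R^b$, and is free of finite rank.
\end{proof}

\section{The classical Hodge--Riemann theorem}

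We use the Hodge--Riemann theorem in bidegree $(1,1)$ and for a single K\"ahler
class, as found in \cite[Chapter 0, Section 7]{GH}.

\begin{theorem}[Hodge--Riemann]\label{thm:HR}
Let $\gamma$ be a K\"ahler class. If $y\in H^{1,1}(V,\R)$ satisfies
$y\cdot\gamma^{k-1}=0$, then $y^2\cdot\gamma^{k-2}\leq0$.
\end{theorem}

Taking $y=x-s\gamma$ with $s=(x\cdot\gamma^{k-1})/\gamma^k$, we get
\begin{equation}\label{eq:index}
(\gamma^k)\,(x^2\cdot\gamma^{k-2})\leq(x\cdot\gamma^{k-1})^2
\qquad\mbox{for all } x\in H^{1,1}(V,\R).
\end{equation}

\begin{corollary}\label{cor:bezout}
Let $c,c_1,\ldots,c_k$ be K\"ahler classes with $c^k=1$. Then
$$c_1\cdots c_k\leq k^k\prod_{i=1}^k (c_i\cdot c^{k-1}).$$
\end{corollary}

\begin{proof}
Rescale the $c_i$ so that $c_i\cdot c^{k-1}=1$. Put
$x:=\frac1k(c_1+\cdots+c_k)-c$, so that $x\cdot c^{k-1}=0$. For $0\leq t\leq 1$,
the class $\gamma_t:=c+tx$ is K\"ahler. The function
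$\varphi(t):=(\gamma_t^k)^{1/k}$ satisfies $\varphi(0)=1$, $\varphi'(0)=0$ and,
by (\ref{eq:index}),
$$\varphi''(t)=(k-1)(\gamma_t^k)^{\frac1k-2}
\Big[(\gamma_t^k)(x^2\cdot\gamma_t^{k-2})-(x\cdot\gamma_t^{k-1})^2\Big]\leq0.$$
Hence $\varphi(1)\leq1$, that is, $(c_1+\cdots+c_k)^k\leq k^k$. All the terms in
the expansion of this power are positive, and $c_1\cdots c_k$ is one of them.
\end{proof}

The point of the next estimate is that it is uniform in the class $c$.

\begin{corollary}\label{cor:entropy}
Let $f\in\Aut(V)$ and $M\geq1$. If some K\"ahler class $c$ satisfies
$f^*c\cdot c^{k-1}\leq Mc^k$, then $\h(f)\leq k^2\log(kM)$.
\end{corollary}

\begin{proof}
Rescale $c$ so that $c^k=1$, and put $a_n:=(f^{-n})^*c\cdot c^{k-1}$. Pulling
back by $f$ and applying Corollary \ref{cor:bezout}, we find
$$a_{n+1}=(f^{-n})^*c\cdot(f^*c)^{k-1}\leq k^kM^{k-1}a_n.$$
As $a_0=1$, this gives $a_n\leq(kM)^{kn}$. By the same corollary,
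$$\big((f^n)^*c\big)^p\cdot c^{k-p}=c^p\cdot\big((f^{-n})^*c\big)^{k-p}
\leq k^ka_n^{k-p}.$$
So $d_p(f)\leq(kM)^{k^2}$ for every $p$, and Theorem \ref{thm:GY} applies.
\end{proof}

\section{Commutative groups of automorphisms}

The following proposition is where the rank meets the dimension. Its proof uses
no result from the two preceding sections.

\begin{proposition}\label{prop:max}
Let $\G\simeq\Z^r$ be a subgroup of $\Aut(V)$ with $r\geq k$. There is a
constant $M\geq1$ such that, for infinitely many $f\in\G$, some K\"ahler class
$c$ (depending on $f$) satisfies $f^*c\cdot c^{k-1}\leq Mc^k$.
\end{proposition}

\begin{proof}
Let $n\mapsto g_n$ be an isomorphism from $\Z^r$ onto $\G$. Give $\R^r$ its
Euclidean norm and scalar product, and fix a K\"ahler class $\omega$. Since
$g_n$ is a product of at most $\sqrt r\,|n|$ generators or inverses of
generators, the class $g_n^*\omega$ grows at most exponentially with $|n|$. Fix
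$A>0$ such that $e^{-A|n|}g_n^*\omega\to0$ in $H^{1,1}(V,\R)$ as $|n|\to\infty$.
We show that $M:=k^ke^{A(1+\sqrt r)}$ has the required property.

Let $R\geq 1$ and define $w(x):=\sqrt{R^4+|x|^2}$ on $\R^r$. This function is
$1$-Lipschitz and satisfies $w(x)\geq|x|$. Moreover,
\begin{equation}\label{eq:weight}
w(x+v)\leq w(x)+1\qquad\mbox{if } |v|=R \mbox{ and } \langle x,v\rangle\leq0,
\end{equation}
because in that case $w(x+v)^2\leq w(x)^2+R^2\leq w(x)^2+w(x)$.

The K\"ahler classes
$$c_n:=e^{-Aw(n)}g_n^*\omega,\qquad n\in\Z^r,$$
tend to $0$ as $|n|\to\infty$. Therefore the positive function
$(n_1,\ldots,n_k)\mapsto c_{n_1}\cdots c_{n_k}$ tends to $0$ at infinity on
$(\Z^r)^k$. It attains its maximum $\mu$ at some point $(m_1,\ldots,m_k)$. Put
$$c:=c_{m_1}+\cdots+c_{m_k}.$$
This is a K\"ahler class, and expanding its $k$-th power gives $c^k\geq\mu$.

Since $r\geq k$, there is a vector $v\in\R^r$ of length $R$ orthogonal to
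$m_1,\ldots,m_{k-1}$. Replacing $v$ by $-v$ if necessary, we have
$\langle m_i,v\rangle\leq0$ for all $1\leq i\leq k$. Choose $u\in\Z^r$ with
$|u-v|\leq\sqrt r$, and put $f:=g_u$. By (\ref{eq:weight}) and the Lipschitz
property, $w(m_i+u)\leq w(m_i)+1+\sqrt r$. Consequently,
$$f^*c=\sum_{i=1}^k t_i\,c_{m_i+u}\qquad\mbox{with}\qquad
t_i:=e^{A(w(m_i+u)-w(m_i))}\leq e^{A(1+\sqrt r)}.$$
Now expand $f^*c\cdot c^{k-1}$. Each of the $k^k$ terms is some $t_i$ times a
product of $k$ classes of the family $(c_n)$, and such a product is at most
$\mu$. Hence
$$f^*c\cdot c^{k-1}\leq k^ke^{A(1+\sqrt r)}\mu\leq Mc^k.$$
The constant $M$ does not depend on $R$, while $|u|\geq R-\sqrt r$. Letting $R$
tend to infinity, we obtain infinitely many such elements $f$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $\G$ has positive entropy, the homomorphism $L$ of Proposition
\ref{prop:lattice} is injective. So $\G\simeq\Z^r$, and for every $T$ only
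finitely many elements of $\G$ have entropy at most $T$. If $r\geq k$,
Proposition \ref{prop:max} and Corollary \ref{cor:entropy} give infinitely many
elements of entropy at most $k^2\log(kM)$, a contradiction. Thus $r\leq k-1$.
\end{proof}

The splitting of an arbitrary commutative group, also due to Dinh and Sibony,
follows at once. Their further results, on the case of maximal rank and on the
Hodge numbers of $V$, are separate from the Main Theorem and are not treated
here.

\begin{corollary}
Let $\G'$ be a commutative subgroup of $\Aut(V)$. Its elements of zero entropy
form a subgroup $U$, and $\G'=U\times\G$ for a free abelian subgroup $\G$ of
positive entropy and of rank at most $k-1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:lattice}, $U$ is the kernel of a homomorphism from
$\G'$ onto $\Z^r$. Lifts of a basis of $\Z^r$ generate a subgroup
$\G\simeq\Z^r$ with $\G'=U\times\G$. As $\G\cap U=\{\id\}$, the Main Theorem
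applies to $\G$.
\end{proof}

\begin{example}\rm
We recall from \cite{DS,Dinh} why the bound is attained. Embed the ring of
integers $\cal O$ of a totally real number field of degree $k$ as a lattice in
$\R^k$, and let $V:=\C^k/({\cal O}+i{\cal O})$. By Dirichlet's theorem, the units
of $\cal O$ contain a free abelian group of rank $k-1$, which acts on $V$ by
multiplication. A unit other than $\pm1$ has a conjugate of modulus greater than
$1$, and this conjugate is an eigenvalue of its action on $H^1(V,\C)$. By
Theorem \ref{thm:GY}, the group has positive entropy.
\end{example}

\small
\begin{thebibliography}{99}

\bibitem{Dang} N.-B. Dang, Degrees of iterates of rational maps on normal
projective varieties, {\it Proc. London Math. Soc.} {\bf 121} (2020),
1268--1310.

\bibitem{Dinh} T.-C. Dinh, Tits alternative for automorphism groups of compact
K\"ahler manifolds, {\it Acta Math. Vietnam.} {\bf 37} (2012); arXiv:1210.3681.

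\bibitem{DS} T.-C. Dinh and N. Sibony, Groupes commutatifs d'automorphismes
d'une vari\'et\'e k\"ahl\'erienne compacte, {\it Duke Math. J.} {\bf 123}
(2004), 311--328; arXiv:math/0212081.

\bibitem{GH} P. Griffiths and J. Harris, {\it Principles of algebraic geometry},
Wiley, 1978.

\bibitem{GromovConvex} M. Gromov, Convex sets and K\"ahler manifolds, in
{\it Advances in differential geometry and topology}, World Scientific, 1990,
1--38.

\bibitem{GromovEntropy} M. Gromov, On the entropy of holomorphic maps,
{\it Enseign. Math.} {\bf 49} (2003), 217--235.

\bibitem{HuJiang} F. Hu and C. Jiang, Uniform Tur\'an estimates and sharp bounds
for degree and mixed orbit growth, preprint (2026), arXiv:2609.29877.

\bibitem{SZ} I. Soprunov and A. Zvavitch, Bezout inequality for mixed volumes,
{\it Int. Math. Res. Not.} (2016); arXiv:1507.00765.

\bibitem{Xiao} J. Xiao, B\'ezout type inequality in convex geometry,
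arXiv:1704.00883.

\bibitem{Yomdin} Y. Yomdin, Volume growth and entropy, {\it Israel J. Math.}
{\bf 57} (1987), 285--300.

\bibitem{Zhang} D.-Q. Zhang, A theorem of Tits type for compact K\"ahler
manifolds, {\it Invent. Math.} {\bf 176} (2009), 449--459; arXiv:0805.4114.

\end{thebibliography}

\end{document}
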